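\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\eps}{\varepsilon}

\title{Borcea's mean deviation conjecture in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a complex polynomial $p$ of degree $n$, let $\sigma_1(p)$ be the least possible mean distance from its zeros to a point of the plane. We show that if $n>10^4$, then each zero of $p$ has a critical point within distance $\sigma_1(p)$, and we find all cases of equality. In these degrees this settles Borcea's variance conjectures for the whole range of exponents $r\ge1$; the range previously known was $r\ge2$. The proof uses no machine computation. Combining it with a local argument and the finite verification of Bouthat and Fallat, we also obtain an absolute constant $r_0<2$ such that Borcea's conjecture holds in every degree for all $r\ge r_0$.
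\end{abstract}
\maketitle

\section{Introduction}

Sendov's conjecture, which dates from 1958, states that if the zeros of a polynomial lie in a closed disk of radius one, then none of them is at distance more than one from the set of critical points. Tao~\cite{Tao22} proved it in all sufficiently large degrees. Mazur~\cite{Maz26} settled every degree in August 2026, and Tao~\cite{Tao26} reorganized that proof around a few integral identities. Several stronger statements followed, among them the quadratic Tang--Zhang inequality~\cite{ZhaTZ} and Schmeisser's conjecture~\cite{ZhaS}.

Borcea suggested that an average distance should be able to replace the radius of the disk. For a polynomial $p$ of degree $n\ge2$ with zeros $z_1,\dots,z_n$, listed with multiplicity, put
\[
 h(p):=\max_{p(a)=0}\,\min_{p'(\zeta)=0}|a-\zeta|,\qquad
 \sigma_r(p):=\min_{c\in\C}\Bigl(\frac1n\sum_{i=1}^n|z_i-c|^r\Bigr)^{1/r}.
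\]
His variance conjectures, recorded by Khavinson, Pereira, Putinar, Saff and Shimorin~\cite[Conjecture~1]{KPPSS}, are the inequalities
\begin{equation}\label{eq:borcea}
 h(p)\le\sigma_r(p)\qquad(r\ge1).
\end{equation}
Since $\sigma_r$ is nondecreasing in $r$, the strongest is the case $r=1$, called the mean deviation conjecture. Sendov's conjecture is the limit $r\to\infty$. The polynomial $z^{n-1}(z-1)$ shows that \eqref{eq:borcea} is false for $r<1$ \cite[Example~1]{KPPSS}.

The case $r=2$ was proved in every degree by Bouthat and Fallat~\cite{BF} and by Zhang~\cite{ZhaB}. Both proofs are analytic in large degree, for $n\ge2048$ and $n>10^5$ respectively, and computer-assisted below these thresholds. For $r<2$, the only degrees in which we know \eqref{eq:borcea} to have been proved are $n\le3$ \cite[Section~4]{KPPSS}. Our main result reaches the optimal exponent in all but finitely many degrees.

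\begin{theorem}\label{thm:main}
If $p\in\C[z]$ has degree $n>10^4$, then
\[
 h(p)\le\sigma_1(p).
\]
Equality holds if and only if $p$ is a constant multiple of $(z-c)^n-w$ or of $(z-c)^{n-1}(z-w)$ for some $c,w\in\C$.
\end{theorem}

Thus \eqref{eq:borcea} holds for all $r\ge1$ when $n>10^4$. For $r>1$ and $w\ne c$, the second family has $\sigma_r>\sigma_1$, so only the first remains extremal. This confirms \cite[Conjecture~2]{KPPSS} in these degrees. We also lower the exponent in all degrees at once.

\begin{theorem}\label{thm:all}
There is an absolute constant $r_0<2$ such that $h(p)\le\sigma_r(p)$ for all $r\ge r_0$ and all polynomials $p$ of degree at least two.
\end{theorem}

The constant $r_0$ comes from compactness and is not explicit. We do not prove the mean deviation conjecture for $4\le n\le10^4$.

\subsection{The difficulty and the method}
Let $a$ be a zero, let $\zeta_1,\dots,\zeta_m$ be the critical points, where $m=n-1$, and set $q_j=(a-\zeta_j)^{-1}$. As in \cite{Maz26,Tao26,ZhaTZ,BF,ZhaB}, we integrate $F(x)=\prod_j(1-xq_j)$ along the segment from $a$ toward the center of the zeros, which we place at the origin. For $r=2$, that center is the centroid, and Schoenberg's inequality keeps the mean $\mu$ of the $q_j$ away from zero. This makes $F$ decay exponentially.

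For $r=1$, the center is a geometric median, and the corresponding constraint is only $\sum_j|\zeta_j|\le m$. It allows $\mu=0$: place the critical points at $0$ and $a+1$ in the proportion $a:1$. For this configuration, the remainder in the direct identity of \cite[Lemma~3.2]{BF} has modulus exactly one, so that identity gives no contradiction.

Three ingredients overcome this. First, the constraint still forces a decay of Gaussian type near $x=0$ (Lemma~\ref{lem:factor}). Second, we compare $F'/F$ with its value at a small positive point instead of at zero, which brings the remainder below one (Lemma~\ref{lem:shift}). Third, the minimizing property of the median makes $p$ small near the origin unless $\mu$ is close to $a$ (Lemma~\ref{lem:zeros}). When $\mu$ is close to $a$, a centered estimate of the kind used in \cite{ZhaTZ,BF} applies.

\subsection{Organization and use of computation}
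Section~\ref{sec:normal} normalizes the problem and extracts information from the median. Section~\ref{sec:identities} gives the identities and the bounds for $F$, and Section~\ref{sec:large} proves Theorem~\ref{thm:main}. These sections quote two classical theorems and do not use the case $r=2$. Section~\ref{sec:all} proves Theorem~\ref{thm:all}. It alone depends on a computation, namely the verification reported in \cite{BF}, which we use as described there and have not rerun.

\section{Normalization at a geometric median}\label{sec:normal}

Throughout, $n\ge4$ and $m=n-1$. If $\sigma_1(p)=0$, then $p$ belongs to both families in Theorem~\ref{thm:main}. Suppose instead that $h(p)\ge\sigma_1(p)>0$. After an affine change of variable and multiplication by a constant, we may assume that
\begin{equation}\label{eq:normal}
 p(z)=\prod_{i=1}^n(z-z_i),\qquad z_1=a\ge0,\qquad
 \sum_i|z_i|=n\le\sum_i|z_i-c|\quad(c\in\C),
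\end{equation}
and that the critical points satisfy
\begin{equation}\label{eq:far}
 |a-\zeta_j|\ge1\qquad(1\le j\le m).
\end{equation}
We keep these assumptions until the end of Section~\ref{sec:large}. The polynomials $z^n-1$ and $z^m(z-n)$ have $h=\sigma_1=1$. Theorem~\ref{thm:main} therefore amounts to showing that no other polynomial satisfies \eqref{eq:normal} and \eqref{eq:far} when $m\ge10^4$.

Write
\begin{gather*}
 q_j:=\frac1{a-\zeta_j},\qquad \mu:=\frac1m\sum_jq_j,\qquad \delta:=|a-\mu|,\qquad
 b:=\frac1n\sum_iz_i=\frac1m\sum_j\zeta_j,\\
 \Pi:=\prod_j|q_j|=\frac n{|p'(a)|},\qquad \Theta:=\Pi\,|p(0)|.
\end{gather*}
Then $|q_j|\le1$ and $\Pi\le1$, while $|p(0)|\le1$ by AM--GM.

We shall often use $\varphi(t):=t-\log(1+t)$ for $t>-1$. The formula $\varphi(t)/t^2=\int_0^1u(1+ut)^{-1}\,\mathrm du$ shows that $\varphi(t)/t^2$ decreases and equals $1/2$ at $t=0$. With Jensen's inequality, it also gives
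\begin{equation}\label{eq:phi}
 \frac{t^2}{2(1+2t/3)}\le\varphi(t)\le\frac{t^2}2\qquad(t\ge0).
\end{equation}

The first lemma collects the basic restrictions and isolates the second extremal polynomial.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item $\sum_j|\zeta_j|\le m$ and $a>0$.
\item There are $u_i\in\C$ with $|u_i|\le1$, $z_i=|z_i|u_i$ and $\sum_iu_i=0$.
\item If $a>(n+1)/2$, then $p(z)=z^m(z-n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every polynomial satisfies $\frac1m\sum_j|\zeta_j|\le\frac1n\sum_i|z_i|$, by a theorem of de Bruijn--Springer~\cite{dBS} and Erd\H os--Niven~\cite{EN}. If $a=0$, then AM--GM gives $n\le|p'(0)|\le(n/m)^m<e$, which is false. This proves (1).

For (2), put $u_i=z_i/|z_i|$ when $z_i\ne0$, and let $U$ be the sum of these numbers. Suppose that $\ell$ zeros lie at the origin. If $U\ne0$, the one-sided derivative of $\sum_i|z_i-c|$ at $c=0$ in the direction $U/|U|$ is $\ell-|U|$. Hence $|U|\le\ell$, and we may take $u_i=-U/\ell$ for the zeros at the origin, if there are any.

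For (3), let $\rho=\max_{i\ge2}|z_i|\le n-a$. We use the following case of Walsh's two-circle theorem~\cite[Section~19]{Mar}: if the disks $|z|\le\rho$ and $|z-ma/n|\le\rho/n$ are disjoint and neither contains $a$, then the second contains a critical point $\zeta$. These conditions hold, because $a>(n+1)/2$ gives $(n+1)\rho<ma$. Therefore
\[
 1\le|a-\zeta|\le(a+\rho)/n\le1 .
\]
It follows that $\rho=n-a$, $\zeta=a-1=m-\rho$, and $p(z)=z^{n-2}(z-a)(z-w)$ with $|w|=\rho$. The equation $p'(\zeta)=0$ becomes $\rho\zeta=(\rho-1)w$. If $\rho>0$, this gives $m-\rho=|\rho-1|$, so $\rho=n/2$, contradicting $a>(n+1)/2$. Thus $\rho=0$.
\end{proof}

Next we relate $\delta$ to the distance between the median and the centroid. The comparison of $q_j^{-1}$ with $\overline{q_j}$ is taken from \cite[Lemma~2.2]{BF}.

\begin{lemma}\label{lem:mean}
We have $n|b|\le\sum_i\bigl||z_i|-1\bigr|$ and
\begin{equation}\label{eq:delta}
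 \delta\le|b|+\frac{\Pi^{-1}-\Pi}m .
\end{equation}
If $\delta\le2$, then $\delta^2\le8(1-\Theta)$.
\end{lemma}
\begin{proof}
The first bound follows from $nb=\sum_i(|z_i|-1)u_i$. Next,
\[
 a-\overline\mu=b+\frac1m\sum_j\bigl(q_j^{-1}-\overline{q_j}\bigr),\qquad
 \bigl|q_j^{-1}-\overline{q_j}\bigr|=2\sinh\log|q_j|^{-1}.
\]
Since $\sinh$ is superadditive on $[0,\infty)$, this proves \eqref{eq:delta}.

The last assertion is clear if $\Theta\le1/2$, so let $\Theta>1/2$. Put $\eta=\frac1n\sum_i|z_i|^{1/2}$. Then $\eta^2\ge|p(0)|^{1/n}\ge\Theta$. Factoring $|z_i|-1$ as a difference of squares and applying Cauchy--Schwarz, we get $|b|^2\le(2-2\eta)(2+2\eta)\le4(1-\Theta)$. Also $\Pi\ge\Theta>1/2$ gives $\Pi^{-1}-\Pi\le3(1-\Theta)$. As $m\ge3$, \eqref{eq:delta} yields $\delta\le(2+2^{-1/2})\sqrt{1-\Theta}$, which suffices.
\end{proof}

The median also controls $p$ at distance of order $m^{-1/2}$ from the origin. From now on, set
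\[
 y:=\frac2{\sqrt m},\qquad X:=a-y .
\]

\begin{lemma}\label{lem:zeros}
If $m\ge10^4$, then $a>4/\sqrt m$ and
\begin{equation}\label{eq:py}
 \Pi\,|p(y)|\le60\,(a-y)\,e^{-0.99a}\max\bigl\{e^{-6},e^{-\sqrt m\,\delta}\bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $0\le x\le1/25$, $0\le\theta\le1/100$ and $\tau=\theta+x^2/2$. We claim that for each $i$, with $\rho=|z_i|$,
\begin{equation}\label{eq:pointwise}
 \log|z_i-x|+\theta|\rho-1|\le\rho-1-x\re u_i+\frac{x^2}2+\frac{50}{49}\tau^2 .
\end{equation}
If $\rho\le1/4$, this follows from $\log(\rho+x)-\rho\le\log0.29-0.25<-1-x-\theta$. If $\rho>1/4$, apply $\log t\le t-1$ to $t=|z_i-x|^2/\rho$ to obtain
\[
 \log|z_i-x|\le\rho-1-x\re u_i+\frac{x^2}{2\rho}-\frac12\varphi(\rho-1).
\]
For $\rho\ge1$, the claim follows because the maximum of $\theta(\rho-1)-\frac12\varphi(\rho-1)$ is $\frac12\varphi(-2\theta)\le\theta^2/(1-2\theta)$. For $\rho=1-t$ with $0<t<3/4$, we have $1/\rho\le1+t+4t^2$ and $\varphi(-t)\ge t^2/2$. The claim then follows from
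\[
 \tau t-\Bigl(\frac14-2x^2\Bigr)t^2\le\frac{\tau^2}{1-8x^2}\le\frac{50}{49}\tau^2 .
\]

Sum \eqref{eq:pointwise} over $i\ge2$. Since $u_1=1$, Lemmas~\ref{lem:basic} and~\ref{lem:mean} give
\begin{equation}\label{eq:summed}
 \sum_{i\ge2}\log|z_i-x|\le1-a+x+\theta|1-a|-n\theta|b|+\frac{mx^2}2+\frac{50}{49}m\tau^2 .
\end{equation}
If $a\le4/\sqrt m$, take $x=a$ and $\theta=0$. Then $\log n\le\log|p'(a)|\le9+\frac{50}{49}\cdot\frac{64}m<9.01$, whereas $\log10^4>9.2$. Hence $a>4/\sqrt m$.

Now take $x=y$ and $\theta=1/\sqrt m$, so that $m\tau^2\le1.02^2$. The right-hand side of \eqref{eq:summed} is at most $4.092-0.99a-\sqrt m\,|b|$, and $e^{4.092}<60$. It remains to bound $\Pi e^{-\sqrt m|b|}$. Write $\Pi=e^{-\ell}$. If $\ell\ge6$, we are done. Otherwise $2\sinh\ell\le100\ell$, and \eqref{eq:delta} gives $\sqrt m\,\delta\le\sqrt m\,|b|+\ell$.
\end{proof}

\section{Integration identities and product bounds}\label{sec:identities}

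Define
\[
 F(x):=\prod_j(1-xq_j)=\frac{p'(a-x)}{p'(a)}.
\]
We write $F_j$ for this product without its $j$th factor, and $F_{ij}$ for the product without its $i$th and $j$th factors. Since $p(a)=0$,
\begin{equation}\label{eq:origin}
 n\Bigl|\int_0^tF(x)\dx\Bigr|=\Pi\,|p(a-t)| .
\end{equation}

\subsection{The centered estimate}
The following is a variant of \cite[Lemma~3.3]{BF}; the idea of centering the product is due to Zhang~\cite{ZhaTZ}. We keep an exact remainder, because its sign will matter in Section~\ref{sec:all}. Put
\[
 V:=1-|\mu|^2,\qquad \beta:=1-2a\re\mu+a^2=V+\delta^2,\qquad D:=1-|\mu|\Theta\ge0,
\]
and note that
\begin{equation}\label{eq:variance}
 \frac1m\sum_{i<j}|q_i-q_j|^2=\sum_j|q_j-\mu|^2\le mV .
\end{equation}

\begin{lemma}\label{lem:centered}
We have
\[
 D\le\re R+\beta^{n/2},\qquad\text{where}\quad
 R:=\frac1m\sum_{i<j}(q_i-q_j)^2\int_0^axF_{ij}(x)\dx .
\]
If $\delta\le2$, then $V\le2D$ and $\beta\le10D$, and $D=0$ implies $p(z)=z^n-1$.
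\end{lemma}
\begin{proof}
Using $F_j-F_i=-x(q_i-q_j)F_{ij}$, we compute
\[
 \bigl((1-\mu x)F\bigr)'+n\mu F=\sum_j(\mu-q_j)F_j=-\frac xm\sum_{i<j}(q_i-q_j)^2F_{ij}.
\]
Integration gives $1=n\mu\int_0^aF\dx+(1-a\mu)F(a)+R$. The first term has modulus $|\mu|\Theta$ by \eqref{eq:origin}. The mean of $|1-aq_j|^2$ is at most $\beta$, so Cauchy--Schwarz and AM--GM bound the modulus of the second term by $\beta^{n/2}$. Taking real parts proves the first assertion.

Since $D\ge\max\{1-|\mu|,1-\Theta\}$, the bounds for $V$ and $\beta$ follow from Lemma~\ref{lem:mean}. If $D=0$, then $\mu=a=1$. Hence every $q_j$ is $1$ and every $\zeta_j$ is $0$.
\end{proof}

\subsection{The shifted estimate}
With $x_0=0$, the next computation is the direct identity of \cite{Tao26,ZhaTZ} and \cite[Lemma~3.2]{BF}. The device of stopping before the origin appears in \cite[Section~5.5]{BF}. Set
\[
 S(x):=\sum_j|q_j|^2|F_j(x)| .
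\]

\begin{lemma}\label{lem:shift}
If $X>0$ and $0<x_0<1$, then
\begin{equation}\label{eq:shift}
 1\le P+|F(X)|+\frac1{1-x_0}\int_0^X|x-x_0|\,S(x)\dx,\qquad
 P:=\Bigl(|\mu|+\frac{x_0}{1-x_0}\Bigr)\Pi\,|p(y)| .
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda=\sum_jq_j/(1-x_0q_j)$. Then $|\lambda-m\mu|\le mx_0/(1-x_0)$ and
\[
 F'(x)+\lambda F(x)=(x_0-x)\sum_j\frac{q_j^2}{1-x_0q_j}F_j(x).
\]
Integrate over $[0,X]$ and apply \eqref{eq:origin}.
\end{proof}

\subsection{Decay along the segment}
For $0<x<a$, define
\[
 s_j:=\frac xa\bigl(|1-aq_j|-1\bigr)=\frac xa\bigl(|\zeta_jq_j|-1\bigr),\qquad
 \omega(x):=\frac12\varphi\Bigl(\sqrt{2x\min\{x,a-x\}}\Bigr),
\]
and put $x_1:=\sqrt{1+a}-1<a/2$. The triangle inequality gives $|1-xq_j|\le1+s_j$, a bound used in \cite[Section~4.1]{ZhaB}. We need a gain of order $|q_j|^2$ over $e^{s_j}$, whatever the argument of $q_j$.

\begin{lemma}\label{lem:factor}
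For $0<x<a$, we have $|1-xq_j|\le\exp\bigl(s_j-|q_j|^2\omega(x)\bigr)$. If $x\le x_1$, we also have $|1-xq_j|\le\exp\bigl(s_j-\varphi(x|q_j|)\bigr)$.
\end{lemma}
\begin{proof}
Drop the index and put $\xi=x|q|$. Then $|s|\le\xi\le x$ and $s>-1$. Expanding both sides shows that
\begin{equation}\label{eq:exact}
 |1-xq|^2=(1+s)^2-\frac{a-x}x(\xi^2-s^2).
\end{equation}
We may assume that $1-xq\ne0$. It follows that
\[
 \psi:=s-\log|1-xq|\ge\varphi(s)+\frac{a-x}x\cdot\frac{\xi^2-s^2}{2(1+s)^2}.
\]
If $x\le x_1$, then $(a-x)/x\ge1+x\ge1+|s|$. Since $\varphi'(t)=t/(1+t)$, we obtain
\[
 \psi\ge\varphi(|s|)+\frac{\xi^2-s^2}{2(1+|s|)}\ge\varphi(\xi).
\]

For general $x$, let $Y=|q|^2x\min\{x,a-x\}$ and $\eta=\sqrt{2Y}$. The term subtracted in \eqref{eq:exact} is at least $\max\{Y-s^2,0\}$. If $s\le0$, then $\varphi(s)\ge s^2/2$, so $\psi\ge Y/2\ge\frac12\varphi(\eta)$. If $s>0$, then
\[
 e^{-2\psi}\le e^{-2s}(1+2s+2s^2-Y)\le(1+\eta)e^{-\eta},
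\]
because the middle expression has derivative $e^{-2s}(\eta^2-4s^2)$ in $s$. In both cases $\psi\ge\frac12\varphi(\eta)$. This is at least $|q|^2\omega(x)$, since $\varphi(t)/t^2$ decreases.
\end{proof}

To multiply these bounds, set
\[
 k:=\sum_j|q_j|^2,\qquad \Delta:=\frac1a\Bigl(m-\sum_j|\zeta_jq_j|\Bigr),\qquad
 N:=\sqrt k+\Delta,\qquad \eps:=2\min\{1,1/a\}.
\]
Then $\sum_js_j=-\Delta x$, and
\begin{equation}\label{eq:Delta}
 a\Delta=\sum_j|\zeta_j|(1-|q_j|)+\Bigl(m-\sum_j|\zeta_j|\Bigr),
\end{equation}
where all terms are nonnegative by Lemma~\ref{lem:basic}. The triangle inequality gives $x|q_j|-s_j\le\eps x$. As $\omega(x)\le x$, Lemma~\ref{lem:factor} yields
\begin{equation}\label{eq:FS}
 |F(x)|\le e^{-k\omega(x)-\Delta x},\qquad S(x)\le k\,e^{\eps x-k\omega(x)-\Delta x}\qquad(0<x<a).
\end{equation}
The two rates $k$ and $\Delta$ cannot both be small.

\begin{lemma}\label{lem:size}
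Let $\Lambda:=m/(a+2)$. Then $k+2\Delta\ge\Lambda$. If $m\ge10^4$ and $a\le(n+1)/2$, then $N^2\ge0.999\Lambda$ and $N>1.41$.
\end{lemma}
\begin{proof}
By \eqref{eq:Delta}, the first assertion follows from
\[
 |q_j|^2+\frac2a|\zeta_j|(1-|q_j|)\ge\frac{|\zeta_j|}{a+2}.
\]
This is clear if $|q_j|\le1/2$. Otherwise $|\zeta_j|\le a+2$, and we use $|q_j|^2\ge2|q_j|-1\ge(2|q_j|-1)|\zeta_j|/(a+2)$.

Under the further hypotheses, $m/a>\Lambda>1.998$. Since $|q_j|\le\sqrt k$, we have $\Delta\ge(1-\sqrt k)m/a$, and therefore $2\sqrt k+\Delta\ge1.998$. Thus $N^2=k+\Delta(2\sqrt k+\Delta)\ge0.999\Lambda>1.41^2$.
\end{proof}

For large $a$, the number $N$ may be close to $\sqrt2$. The next bound is accurate enough even then.

\begin{lemma}\label{lem:head}
Let $x_0=\alpha/N$ with $\alpha>0$, and suppose that $\eps<N$. Then
\[
 \int_0^{x_1}|x-x_0|\,S(x)\dx\le\frac{e^{\alpha\eps/N}}{(1-\eps/N)^2}\Bigl(e^{-\alpha}+\frac{\alpha^2}2\Bigr).
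\]
\end{lemma}
\begin{proof}
By \eqref{eq:FS} and $k\le N^2$, the part of the integral with $x\le x_0$ is at most $e^{\eps x_0}\alpha^2/2$. For the other part, define
\[
 G(x):=\exp\Bigl(-\Delta x-\sum_j\varphi(x|q_j|)\Bigr)\qquad(x\ge0).
\]
On $[0,x_1]$, Lemma~\ref{lem:factor} gives $|F_j(x)|\le e^{\eps x}G(x)/(1+x|q_j|)$, and so $xS(x)\le-e^{\eps x}G'(x)$. Since $\varphi(t)/t^2$ decreases, $\sum_j\varphi(x|q_j|)\ge\varphi(x\sqrt k)$. Together with $\varphi'\le1$, this gives
\[
 G(x)\le e^{-\varphi(Nx)}=(1+Nx)e^{-Nx}.
\]
The function $\chi(x)=(1-x_0/x)e^{\eps x}$ vanishes at $x_0$ and increases afterwards, while $G$ decreases. Integrating by parts twice, we bound the part with $x\ge x_0$ by
\[
 -\int_{x_0}^\infty\chi G'\dx=\int_{x_0}^\infty\chi'G\dx
 \le\int_{x_0}^\infty\chi(x)\,N^2xe^{-Nx}\dx=\frac{e^{\eps x_0-\alpha}}{(1-\eps/N)^2}.\qedhere
\]
\end{proof}

\section{The proof for degrees above ten thousand}\label{sec:large}

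We use the centered estimate when $\mu$ is close to $a$. Otherwise we use the shifted estimate, with a choice of $x_0$ that depends on the size of $a$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:normal} and \eqref{eq:far}, with $m\ge10^4$ and $p(z)\ne z^m(z-n)$. Lemmas~\ref{lem:basic} and~\ref{lem:zeros} give
\[
 4/\sqrt m<a\le m/2+1,\qquad x_1<a/2<X .
\]
We show that $p(z)=z^n-1$ in Case~1, and that the other three cases contradict \eqref{eq:shift}. In those cases $x_0\le1/8$, so \eqref{eq:py} gives
\begin{equation}\label{eq:P}
 P\le\tfrac87\cdot60e^{-6}\,ae^{-0.99a}\le0.17\,ae^{-0.99a}<0.07\qquad\text{if }\sqrt m\,\delta\ge6 .
\end{equation}

\subsection*{Case 1: $\delta\le a/4$}
Here $\re\mu\ge3a/4$, so $a\le4/3$ and $\delta\le1/3$. Put $M=ma^2>16$. Since $ma>400$, the sum of any $m-2$ of the numbers $\re q_j$ is at least $0.75ma-2\ge0.74ma$. From $|1-xq_j|\le\exp(-x\re q_j+x^2/2)$, we obtain
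\[
 |F_{ij}(at)|\le\exp\bigl(-M(0.74t-t^2/2)\bigr)\qquad(0\le t\le1).
\]
The function $0.74t-t^2/2$ is at least $0.49t$ on $[0,1/2]$ and at least $0.24$ on $[1/2,1]$. By \eqref{eq:variance},
\[
 |R|\le V\Bigl(\frac1{0.49^2M}+\frac38Me^{-0.24M}\Bigr)\le0.39V,
\]
since both terms decrease for $M\ge16$. Moreover $\beta\le1-a^2/2$, so $\beta^{n/2}\le\beta e^{-(m-1)a^2/4}\le0.02\beta$. Lemma~\ref{lem:centered} now gives $D\le0.78D+0.2D$. Hence $D=0$ and $p(z)=z^n-1$.

\subsection*{Case 2: $\delta>a/4$ and $a\le0.7$}
Take $x_0=2/(3\sqrt m)\le1/150$. We have
\[
 \Bigl(|\mu|+\frac{x_0}{1-x_0}\Bigr)(a-y)\le(a+\delta+y)(a-y)\le a(a+\delta)\le20\delta^2 .
\]
If $\sqrt m\,\delta<6$, then \eqref{eq:py} gives $P\le1200\,\delta^2e^{-\sqrt m\delta}\le4800/(e^2m)<0.07$. In view of \eqref{eq:P}, the bound $P<0.07$ holds throughout this case.

Since $|\zeta_j|\ge1-a$, \eqref{eq:Delta} gives $\Delta\ge\frac{1-a}{2a}(m-k)\ge\frac a4(m-k)$. Also $\omega(x)\le ax/4$ by \eqref{eq:phi}. Therefore \eqref{eq:FS} implies
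\[
 |F(x)|\le e^{-m\omega(x)},\qquad S(x)\le me^{2x-m\omega(x)} .
\]

First let $x\le a/2$ and put $t=\sqrt m\,x$. By \eqref{eq:phi},
\[
 2x-m\omega(x)\le\frac t{50}-\frac{t^2}{2(1+x)}.
\]
For $t\le4$, we have $x\le0.04$, and $2t\le1+t^2$ shows that this is at most $0.01-0.47t^2$. For $t\ge4$, we have $x\le0.35$, and it is at most $-0.36t^2$. Writing $|t-\frac23|=t-\frac23+2\max\{\frac23-t,0\}$, we find
\[
 \int_0^{a/2}|x-x_0|\,S(x)\dx\le e^{0.01}\Bigl(\frac1{0.94}-\frac13\sqrt{\frac\pi{0.47}}+\frac49\Bigr)+\frac{e^{-5.76}}{0.72}<0.66 .
\]

Now let $a/2\le x\le X$, and write $\sqrt m\,a=4+\tau$. Then $mXy=2(2+\tau)$ and $2Xy\le0.028$, so \eqref{eq:phi} gives $m\omega(x)\ge m\omega(X)\ge0.89(2+\tau)$. Also $2x\le0.02(2+\tau)$. Hence
\[
 |F(X)|+\int_{a/2}^X|x-x_0|\,S(x)\dx\le\Bigl(1+\frac23\tau+\frac38\tau^2\Bigr)e^{-0.87(2+\tau)}\le e^{-1.74}<0.18,
\]
where we used $0.87^2/2>3/8$. The right-hand side of \eqref{eq:shift} is thus less than $0.07+\frac{150}{149}(0.66+0.18)<1$.

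\subsection*{Case 3: $\delta>a/4$ and $0.7<a\le35$}
Now $\sqrt m\,\delta>6$, so $P<0.07$. Lemma~\ref{lem:size} gives $N>16$ and
\begin{equation}\label{eq:epsN}
 \frac\eps N\le\frac{2\min\{1,1/a\}\sqrt{a+2}}{99.9},
\end{equation}
which is less than $0.035$. Take $x_0=1/(2N)<1/32$. By Lemma~\ref{lem:head}, the interval $[0,x_1]$ contributes to \eqref{eq:shift} at most
\[
 \frac{32}{31}\cdot\frac{e^{0.0175}}{0.965^2}\Bigl(e^{-1/2}+\frac18\Bigr)<0.83 .
\]

Let $x_1\le x\le X$. Since $x_1>0.3$ and $x_1\ge a/7$, we have $x_1^2\ge Xy$, and so $\omega(x)\ge\omega(X)$. Also $\omega(X)\le Xy/2\le a/100\le x/2$. Hence $k\omega(x)+\Delta x\ge(k+2\Delta)\omega(X)$. By \eqref{eq:phi} and $\sqrt{2Xy}\le\sqrt a/5$,
\[
 \Lambda\omega(X)\ge\sqrt m\cdot\frac{a-0.02}{a+2}\cdot\frac1{1+2\sqrt a/15}\ge\frac{\sqrt m}5 .
\]
Indeed, the product of the two fractions is at least $0.25/1.19$ for $a\le2$, and at least $0.49/1.79$ for $2\le a\le35$. The function $te^{-t\omega(X)}$ therefore decreases for $t\ge\Lambda$. Since $k+2\Delta\ge\Lambda$ and $\eps x\le2$, \eqref{eq:FS} gives
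\[
 |F(X)|\le e^{-\sqrt m/5},\qquad S(x)\le\Lambda e^{2-\sqrt m/5}.
\]
The endpoint and the interval $[x_1,X]$ together contribute at most
\[
 \Bigl(1+\frac{16}{31}e^2a^2\Lambda\Bigr)e^{-\sqrt m/5}\le140\,me^{-\sqrt m/5}\le1.4\cdot10^6e^{-20}<0.01 .
\]
The right-hand side of \eqref{eq:shift} is less than $0.91$.

\subsection*{Case 4: $\delta>a/4$ and $a>35$}
By \eqref{eq:P}, $P<10^{-9}$. Lemma~\ref{lem:size} gives $N>1.41$. The bound \eqref{eq:epsN} still applies and gives $\eps/N<0.0035$. Take $x_0=0.15/N<1/8$. By Lemma~\ref{lem:head}, the interval $[0,x_1]$ contributes at most
\[
 \frac{e^{0.000525}}{0.9965^2}\cdot\frac{e^{-0.15}+0.01125}{1-0.15/1.41}<0.99 .
\]

For $x_1\le x\le X$, we claim that
\[
 |1-xq_j|\le\exp\Bigl(\frac xa\Bigl(\frac{|\zeta_j|}2-1\Bigr)\Bigr).
\]
If $|q_j|\le1/2$, this follows from $|1-xq_j|\le e^{s_j}$. Otherwise $|\zeta_j|>a-2$, and the exponent is at least $x(1/2-2/a)\ge0.44x\ge\log(1+x)$, because $x\ge x_1>5$.

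Now multiply these bounds, using $\sum_j|\zeta_j|\le m$ and $x/a\ge(1+\sqrt{1+a})^{-1}\ge m^{-1/2}$. We obtain $|F(x)|\le e^{-\sqrt m/2}$ and $S(x)\le me^{1-\sqrt m/2}$. The remaining terms of \eqref{eq:shift} are at most
\[
 \Bigl(1+\frac{4e}7ma^2\Bigr)e^{-\sqrt m/2}\le m^3e^{-\sqrt m/2}\le10^{12}e^{-50}<10^{-9}.
\]
The total is again less than one, which completes the proof.
\end{proof}

\section{Exponents below two in every degree}\label{sec:all}

Theorem~\ref{thm:main} leaves finitely many degrees. In each of them we shall perturb the exponent away from $2$. This requires the mean deviation inequality near $z^n-1$, and strictness of the quadratic inequality elsewhere.

\subsection{A neighborhood of the regular polygon}

\begin{proposition}\label{prop:local}
Fix $n\ge4$. If a sequence of polynomials satisfying \eqref{eq:normal} and \eqref{eq:far} converges to $z^n-1$, then it is eventually equal to $z^n-1$.
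\end{proposition}
\begin{proof}
Along the sequence, $a\to1$ and $q_j\to1$, so $\int_0^axF_{ij}\dx\to1/(m(m-1))$. Put $d_j=(q_j-\mu)\overline\mu/|\mu|$. The identity $\frac1m\sum_{i<j}(q_i-q_j)^2=\sum_j(q_j-\mu)^2$ and \eqref{eq:variance} give
\[
 R=\frac1{m(m-1)}\sum_jd_j^2+o(1)V .
\]
The numbers $\re d_j$ have sum zero and are at most $1-|\mu|\le V$. Hence $|\re d_j|\le mV$ and $\re(d_j^2)\le m^2V^2$. It follows that $\re R\le o(1)V$. Since $\beta\to0$, Lemma~\ref{lem:centered} gives $D\le o(1)D$. Thus $D=0$ from some point on, and the same lemma finishes the proof.
\end{proof}

\subsection{Equality for the exponent two}
The next statement is not formulated in \cite{BF}, but it follows from the argument and the certificates of that paper.

\begin{proposition}\label{prop:equality}
If $n\ge4$ and $h(p)\ge\sigma_2(p)>0$, then $p$ is a constant multiple of $(z-c)^n-w$.
\end{proposition}
\begin{proof}
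In this proof we use the normalization and notation of \cite{BF}. Thus the centroid is $0$, $\sigma_2(p)=1$, $s=\frac1m\sum_j|q_j|^2$, $v=s-|\mu|^2$, and $K=a\bigl(s(n-a^2)/m\bigr)^{m/2}$. We have $|q_j|\le1$, and we must show that $v=0$.

The hypothesis in \cite{BF} is $|q_j|<1$. The derivations of the restrictions and tests in Sections~2, 3 and~5 there are unchanged when $|q_j|\le1$, provided that strict bounds such as $s<1$ are replaced by weak ones. For $n\ge2048$, the proof of \cite[Theorem~4.1]{BF} needs strictness only in its last paragraph, which treats $v=0$. The earlier paragraphs exclude $v>0$.

For $4\le n\le2047$, the verification in \cite[Section~6.1 and Proposition~6.3]{BF} covers the closed parameter domain, including $s=1$, by closed regions. On each region one of the following holds:
\begin{enumerate}
\item one of the restrictions or tests is strictly reversed;
\item the criterion $2\mathcal E\le K$ of \cite[Proposition~5.4]{BF}, or its variant \cite[(6.1)]{BF}, is satisfied;
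\item $n=4$ and $2401v\le s$.
\end{enumerate}
The parameters of $p$ cannot lie in a region of the first kind. On a region of the second kind, it is shown there that the right-hand side of the centered test is at most $K\sqrt s$, so $1\le K\sqrt s$. By AM--GM, $K\le s^{m/2}$, with equality only for $a=1$. Hence $s=a=1$, and \cite[Lemma~2.2(4)]{BF} gives $\mu=1$ and $v=0$. On a region of the third kind, the proof of \cite[Proposition~5.10]{BF} gives
\[
 s^2\ge1+\frac{1237}{24000\,a^2}\sum_j|\zeta_j|^2 .
\]
Since $s\le1$, all $\zeta_j$ vanish, and again $v=0$.
\end{proof}

\subsection{Proof of the second theorem}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Inequality \eqref{eq:borcea} holds with $r=1$ for $n=2$ trivially, for $n=3$ by \cite[Section~4]{KPPSS}, and for $n>10^4$ by Theorem~\ref{thm:main}. Since $\sigma_r$ is nondecreasing in $r$, it suffices to find an admissible exponent below $2$ for each fixed $n$ with $4\le n\le10^4$.

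Suppose that there is none. Then there are exponents $1\le r_\nu\to2$ and polynomials $p_\nu$ of degree $n$ with $h(p_\nu)>\sigma_{r_\nu}(p_\nu)\ge\sigma_1(p_\nu)$. Normalize them so that \eqref{eq:normal} and \eqref{eq:far} hold. Their zeros have modulus at most $n$, so a subsequence converges to a polynomial $p$ satisfying \eqref{eq:normal}. By continuity, $h(p)\ge\sigma_2(p)\ge1$.

Proposition~\ref{prop:equality} shows that the zeros of $p$ form a regular polygon. Its center is its only geometric median, so \eqref{eq:normal} forces $p(z)=z^n-1$. By Proposition~\ref{prop:local}, some $p_\nu$ equals $z^n-1$. This contradicts $h(p_\nu)>\sigma_{r_\nu}(p_\nu)$.
\end{proof}

\end{document}
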